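\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}

\begin{document}

\title{Divergent Correlation Length and Scale Invariant Spectrum from
Local Noise in String Gas Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

It has been proposed that a sound speed which diverges at a critical
point lets the thermal fluctuations of a string gas seed a flat
spectrum. In that proposal, and in the later thermal models with a
large sound speed, the thermal state of the long modes is postulated.
In this note we derive it, in an effective theory where an order
parameter rolls away from a tricritical point under the local noise of
a Hagedorn gas. The gas dominates the energy, the expansion decelerates
and the curvature is far below the Planck scale. The linear
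perturbation is solved exactly. It forgets its initial state, and a
scaling symmetry makes its spectrum nearly flat. At lowest order in the
density of the gas we find $n_s\simeq 1-2/{\cal N}$, where the observed
amplitude gives ${\cal N}\simeq 55$--$59$, and a bispectrum which is
finite for all triangles, with $f_{NL}\simeq -0.75$ for equilateral
ones. The effective action is assumed and is not derived from string
theory.

\end{abstract}

\maketitle

String gas cosmology \cite{BV} places the early universe in a Hagedorn
phase, where long strings carry the energy and the temperature stays
near the limiting value ${\cal T}_H$. It was argued in Ref.~\cite{NBV}
that the specific heat of a region of size $R$ then grows as $R^2$, so
that the Poisson equation turns the energy fluctuation into a flat
metric perturbation. With a fixed dilaton and the null energy
condition, however, the observed modes are far outside the Hubble
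radius, and the same fluctuation gives $n_s=5$ \cite{KKLM}. To avoid
this, Piao \cite{Piao} supposed that the sound speed $c_s$, and with it
the correlation length, nearly diverges at the critical point. For
$c_s=(1-{\cal T}/{\cal T}_c)^{-p}$ he obtained $n_s-1\simeq-1/p$, with
$p$ to be fitted to the data.

That argument has a gap. It solves $c_s^2k^2\Phi\sim a^2G\delta\rho$
with $\delta\rho$ evaluated at the length $a/(c_sk)$. A linear equation
with homogeneous coefficients does not mix wave numbers, so the source
has to be taken at $a/k$. This leaves a factor $c_s^{-4}\propto k^4$ in
the spectrum, and again requires the gas to be in equilibrium on super
Hubble scales.

A decaying sound speed \cite{APL} has since been combined with thermal
initial conditions in Refs.~\cite{Mag,AA}. The most predictive model is
that of Afshordi and Magueijo \cite{AM}, with $n_s\simeq0.965$ and a
bispectrum which is singular for flattened triangles \cite{MMAM}. There
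the thermal occupation of the long modes is an initial condition, and
the energy of the heat bath is left out of the
background.\footnote{A Bose distribution with $\omega=c_sk/a$ and
temperature $c_s{\cal T}_*$ has energy density
$\pi^2c_s{\cal T}_*^4/30$. In Ref.~\cite{AM} the pivot mode freezes at
$c_s\gtrsim10^{26}$, when the background density is about
$10^5\,{\cal T}_*^4$. If the distribution holds for all $k$, its energy
exceeds that of the background by more than $10^{20}$. A related
problem of super Planckian densities is discussed in Ref.~\cite{LK}.}
More recently a widened light cone has been added to string gas
cosmology \cite{Nayeri}, with its effect on the spectrum through the
transition left open. The stochastic freeze out of a conformal plasma
has also been studied \cite{GMS}. It gives ${\cal P}\propto k^3$, and a
flat spectrum is obtained there with a quasi de Sitter stage.

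In this note we keep the divergent correlation length of
Ref.~\cite{Piao}, but assign it to the order parameter of the
transition. The string gas drives the expansion and supplies a noise
which is correlated only over microscopic distances. We show that this
is enough to produce the observed spectrum. No area law, accelerated
expansion or initial thermal state of the long modes is used, and the
smallness of the tilt needs no large exponent. The idea of getting a
flat spectrum from a field which rolls in a scale invariant potential
is taken from conformal rolling \cite{Rubakov}, where the potential is
quartic and the fluctuations are those of the vacuum. Here the symmetry
is instead that of a tricritical point in three dimensions \cite{RW}.
The noise is treated as in critical dynamics \cite{HH} and warm
inflation \cite{BF,GM}, and the curvature perturbation arises by
modulated decay \cite{DGZ}. Modulation was noted in Ref.~\cite{KKLM} as
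the one known way around $n_s=5$, but was there thought to require
inflation.

We first fix the dilaton and work in Einstein gravity, with reduced
Planck mass $m_p$. The universe is flat and is filled by an initially
homogeneous Hagedorn gas, with four velocity $u^\mu$, energy density
$\rho$, entropy density $\rho/{\cal T}_H$ and negligible pressure. We
add a real order parameter $\phi$, which couples to the strings only
through $\psi\equiv\phi^3$,
\ba
S_\phi&=&\int d^4x\sqrt{-g}\,\Big[-{1\over2}
(g^{\mu\nu}+u^\mu u^\nu)\partial_\mu\phi\,\partial_\nu\phi\nonumber\\
&&+{Z\over2}(u^\mu\partial_\mu\psi)^2+{\lambda(\rho)\over2}\psi^2
+\psi\,{\cal O}\Big].\label{action}
\ea
Here $Z>0$ is a constant, $\lambda>0$, and ${\cal O}$ is a local
operator of the gas with zero mean. The potential $-\lambda\phi^6/2$ is
the full static one, including the static response of ${\cal O}$. It
has no $\phi^2$ or $\phi^4$ term, which is what we mean by calling
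$\phi=0$ tricritical. The sound speed of $\phi$ is
\be
c_s={1\over3\sqrt{Z}\,\phi^2},\label{cs}
\ee
and diverges at this point. We also assume that the amplitude for the
strings to decay into radiation is linear in $\psi$, so that their
decay rate is $\Gamma_d\propto\psi^2$.

We take the correlation length and time of ${\cal O}$ to be of order
$1/{\cal T}_H$. On longer scales, linear response gives the remaining
part of ${\cal O}$ as $-\Upsilon\dot\psi+\xi$, where $\Upsilon(\rho)$
is a friction coefficient and $\xi$ is a Gaussian noise. The field
equation and the fluctuation dissipation relation are then
\ba
&&Z(\ddot\psi+3H\dot\psi)+\Upsilon\dot\psi=\lambda\psi
+{\nabla^2\phi\over3a^2\phi^2}+\xi,\label{lang}\\
&&\langle\xi(t,{\bf x})\xi(t',{\bf x}')\rangle=
{2\Upsilon{\cal T}\over a^3}\,\delta(t-t')\,
\delta^3({\bf x}-{\bf x}'),\label{noise}
\ea
where $H=\dot a/a$. The reaction of $\phi$ on the gas and the metric
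has been dropped, which will be justified below. For any time
dependence of $a$, ${\cal T}$, $\lambda$ and $\Upsilon$, these
equations are invariant under
\be
\phi\rightarrow b^{1/2}\phi(t,b{\bf x}),\qquad
\xi\rightarrow b^{3/2}\xi(t,b{\bf x}),\label{sym}
\ee
since every term of Eq.~(\ref{lang}) is multiplied by $b^{3/2}$ and
Eq.~(\ref{noise}) is unchanged. A growth of $\phi$ is thus equivalent
to a change of length scale.

Let us begin with strong friction, for which the $Z$ term can be
dropped. The homogeneous solution $\bar\phi$ obeys
\be
\kappa\equiv{d\ln\bar\phi^2\over dt}={2\lambda\over3\Upsilon}.
\label{kappa}
\ee
Writing $\psi=\bar\phi^3(1+\delta)$, we have
\be
\dot\delta=3D\,{\nabla^2(1+\delta)^{1/3}\over(1+\delta)^{2/3}}+f,
\qquad D={1\over9a^2\Upsilon\bar\phi^4},\label{nonlin}
\ee
where $f=\xi/(\Upsilon\bar\phi^3)$ is a white noise of strength
$18D{\cal T}/(a\bar\phi^2)$. The comoving correlation length is the
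distance over which $\delta$ diffuses while $\bar\phi$ changes
appreciably,
\be
l\equiv\sqrt{D\over2\kappa}={1\over\sqrt{12\lambda}\,a\bar\phi^2}.
\label{l}
\ee
It is infinite at the critical point and shrinks as the field rolls.

At linear order Eq.~(\ref{nonlin}) reads
$\dot\delta_{\bf k}=-Dk^2\delta_{\bf k}+f_{\bf k}$. Let $t_i$ be the
initial time, $t_f$ the time at which the strings decay, and
$\sigma(t)=\int_t^{t_f}D\,dt'$. The solution is
\be
\delta_{\bf k}(t_f)=e^{-k^2\sigma_i}\delta_{\bf k}(t_i)
+\int_{t_i}^{t_f}dt\,e^{-k^2\sigma}f_{\bf k}.\label{sol}
\ee
For $k^2\sigma_i\gg1$ the initial state is erased. The second term
gives the dimensionless spectrum of $\delta\phi/\bar\phi=\delta/3$,
\be
{\cal P}(k)={k^3\over\pi^2}\int_0^{\sigma_i}d\sigma\,
e^{-2k^2\sigma}\,{{\cal T}\over a\bar\phi^2},\label{exact}
\ee
which holds on any background. If ${\cal T}/(a\bar\phi^2)$ were
constant, this would be the equipartition value
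$k{\cal T}/(2\pi^2a\bar\phi^2)$. The local noise therefore thermalizes
the modes with $kl\gg1$, whether or not they are inside the Hubble
radius.

Now suppose that $a$, ${\cal T}$, $\lambda$ and $\Upsilon$ change by a
small fraction $\epsilon$ in a time $1/\kappa$, until $l$ is far below
$1/k$, and that later diffusion is negligible on this scale. Then
$d\ln l^2/dt=-2\kappa[1+O(\epsilon)]$, so that
$\sigma=\int2\kappa l^2dt=l^2[1+O(\epsilon)]$. By Eq.~(\ref{l}) the
last factor of Eq.~(\ref{exact}) is ${\cal T}\sqrt{12\lambda}\,l$.
Using
$k^3\int_0^\infty d\sigma\sqrt\sigma\,e^{-2k^2\sigma}=\sqrt{\pi/32}$,
we obtain
\be
{\cal P}(k)={{\cal T}\sqrt{3\lambda}\over(2\pi)^{3/2}}
\bigg|_{kl=1}\big[1+O(\epsilon)\big].\label{flat}
\ee
The rapidly varying $\bar\phi$ has dropped out, and the spectrum is
flat up to $O(\epsilon)$. The reason is that the stiffness $\bar\phi^2$
of $\ln\phi$ is inversely proportional to the correlation length, as in
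the Josephson relation for a superfluid \cite{Josephson}. For a general
power $\psi=\phi^n$ one would have $k\propto\bar\phi^{\,n-1}$ at
crossing and ${\cal P}\propto k/\bar\phi^2$, hence
$n_s-1=(n-3)/(n-1)$. Flatness selects the integer $n=3$.

This does not depend on the diffusive limit. Let us restore $Z$ and
hold $a$, ${\cal T}$, $\lambda$ and $\Upsilon$ fixed. Then
$\bar\phi^2\propto e^{\kappa t}$, where now
$9Z\kappa^2/4+3\Upsilon\kappa/2=\lambda$, and
\be
\ddot\delta_{\bf k}+2\nu\kappa\,\dot\delta_{\bf k}
+\kappa^2z^2\delta_{\bf k}={\xi_{\bf k}\over Z\bar\phi^3},
\ee
with $z=c_sk/(a\kappa)\propto e^{-\kappa t}$ and
$\nu=3/2+\Upsilon/(2Z\kappa)$. This has the form met in warm inflation
\cite{GM}. A unit impulse at $z$ leaves the late time value
$\Gamma(\nu)(2/z)^\nu J_\nu(z)/(2\kappa)$. With Eqs.~(\ref{cs}) and
(\ref{noise}), and formula 6.574.2 of Ref.~\cite{GR}, we find
\ba
{\cal P}&=&{3\Upsilon{\cal T}\over4\pi^2\sqrt Z}\,4^\nu\Gamma(\nu)^2
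\int_0^\infty dz\,z^{2-2\nu}J_\nu^2(z)\nonumber\\
&=&{3\Upsilon{\cal T}\over2\pi^{3/2}\sqrt Z}\,
{\Gamma(\nu)^2\,\Gamma(2\nu-2)\over
\Gamma(\nu-{1\over2})^2\,\Gamma(2\nu-{1\over2})}.\label{bessel}
\ea
This is independent of $k$ for any friction. At large $\nu$ the ratio
of gamma functions tends to $(8\nu)^{-1/2}$, and Eq.~(\ref{flat}) is
recovered with a relative error $O(Z\kappa/\Upsilon)$. We stay in this
limit from now on.

The fluctuation becomes a curvature perturbation $\zeta$ when the
strings decay. We will see that $\phi$ has stopped rolling by then. The
observed modes are much longer than both $l$ and the Hubble radius, so
each region evolves as a separate universe \cite{LMS} with its own
constant $\Gamma_d$,
\be
\dot\rho+3H\rho=-\Gamma_d\rho,\qquad
\dot\rho_r+4H\rho_r=\Gamma_d\rho,
\ee
and $3m_p^2H^2=\rho+\rho_r$, where $\rho_r$ is the density of
radiation. All regions start with the same $a\propto t^{2/3}$. Thus
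$a=\Gamma_d^{-2/3}A(\Gamma_dt)$ and $\rho_r=\Gamma_d^2F(\Gamma_dt)$,
with the same functions $A$ and $F$ everywhere, and at late times
$a^4\rho_r\propto\Gamma_d^{-2/3}$. Since $\zeta$ is the perturbation of
$\ln a$ at fixed density, this gives the relation of Ref.~\cite{DGZ},
\be
\zeta=-{1\over6}\ln{\Gamma_d\over\bar\Gamma_d}
=-{1\over3}\ln(1+\delta).\label{zeta}
\ee
Therefore ${\cal P}_\zeta={\cal P}$. Afterwards the energy is in a
single fluid and $\zeta$ is conserved. Gravitons travel at the usual
speed and never leave the horizon, so no appreciable tensor spectrum is
generated on these scales.

The tilt is determined by the way $\Upsilon$ and $\lambda$ depend on
the density. For weakly coupled strings we expand both in powers of
$\rho$. Each piece of string dissipates separately and at the same
temperature, so $\Upsilon\propto\rho$. A term of the potential linear
in $\rho$ would be a change in the free energy of a single string, that
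is, a shift of ${\cal T}_H$. We take ${\cal T}_H$ to be independent of
$\phi$, as it is of the toroidal moduli of a free type II string. The
potential then starts with the interaction of two strings, and at
lowest order
\be
\Upsilon\propto\rho,\qquad\lambda\propto\rho^2,\qquad
{\cal T}={\cal T}_H.\label{virial}
\ee
The Friedmann equation gives $a\propto t^{2/3}$ and
$\rho=4m_p^2/(3t^2)$. Thus $\kappa=t_1/t^2$ for some constant $t_1$,
and
\be
\bar\phi^2=\phi_e^2\,e^{-{\cal N}},\qquad
{\cal N}\equiv{t_1\over t}=\kappa t.\label{bg}
\ee
Every such solution comes out of the critical point, and comes to rest
at some value $\phi_e$ for $t\gg t_1$. We require the decay to occur
after this, ${\cal N}_f\equiv\Gamma_dt_1\ll1$. The sound speed is
proportional to $e^{\cal N}$, so ${\cal N}$ is the number of efolds by
which it has still to fall. Its history is here a solution of the field
equation, and $\epsilon\sim1/{\cal N}$ is small whenever the fall is
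large.

On this background $l^2=l_1^2\,{\cal N}^{-8/3}e^{2{\cal N}}$ with
constant $l_1$, and an integration by parts gives
\be
\sigma=2l_1^2\int_{{\cal N}_f}^{\cal N}{e^{2y}dy\over y^{8/3}}
=l^2\left[1+{4\over3{\cal N}}+O({\cal N}^{-2})\right].\label{sigma}
\ee
The lower limit contributes about $l_1^2{\cal N}_f^{-5/3}$, which is
exponentially smaller. From now on let ${\cal N}$ refer to the time at
which $kl=1$. Since $\sqrt\lambda\propto t^{-2}$, the integrand of
Eq.~(\ref{exact}) differs from that used in Eq.~(\ref{flat}) by the
factor $1+[\ln(k^2\sigma)-2/3]/{\cal N}+\cdots$. The mean of
$\ln(k^2\sigma)$ with weight $\sqrt\sigma e^{-2k^2\sigma}$ is
$2-\gamma_E-3\ln2$, where $\gamma_E$ is Euler's constant. Hence
\be
{\cal P}_\zeta={{\cal T}_H\sqrt{3\lambda(t_1)}\over(2\pi)^{3/2}}\,
{\cal N}^2\left[1-{\beta\over{\cal N}}+O({\cal N}^{-2})\right],
\label{pzeta}
\ee
with $\beta=\gamma_E+3\ln2-4/3\simeq1.32$. Using
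$\ln k=-{\cal N}+{4\over3}\ln{\cal N}-\ln l_1$, we obtain
\be
n_s-1=-{2\over{\cal N}}-{\beta+8/3\over{\cal N}^2}
+O({\cal N}^{-3}),\label{ns1}
\ee
and $dn_s/d\ln k\simeq-2/{\cal N}^2$. The spectrum is red because the
longer modes freeze in a denser gas.

Now let us check the reaction of $\phi$ on the gas and the metric,
which will also fix ${\cal N}$. In the rest frame of the gas, the
energy and pressure of $\phi$ and the heat which it releases are of
order $\lambda\phi^6$, while its energy flux is
$-\dot\phi\,\partial_i\phi$. Their sizes relative to the gas are
measured by
\ba
\varepsilon_1&=&{\lambda\bar\phi^6\over2\rho}
={9e^2\over4}\,\Omega\,{\cal N}^2e^{-3{\cal N}},\label{e1}\\
\varepsilon_2&=&{\dot{\bar\phi}^{\,2}\over\rho}
={3\phi_e^2\over16m_p^2}\,{\cal N}^2e^{-{\cal N}},
\ea
where $\Omega$ is the maximum of $\varepsilon_1$, reached at
${\cal N}=2/3$. We require $\Omega\ll1$ and $\phi_e\ll m_p$. The gas
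then dominates until it decays, and $\dot H<0$ throughout. By energy
and momentum conservation, a fluctuation $\delta$ perturbs $\ln\rho$
and the lapse on the comoving slices of the gas by amounts of order
$\varepsilon_1(1+k^2l^2)\delta$ and $\varepsilon_2\delta$. These
coefficients are exponentially small when the observed modes freeze,
and smaller still before. When they reach their maxima the gradients
are negligible, so they can only multiply $\zeta$ by a $k$ independent
factor close to one. The attraction between strings also lowers the
squared sound speed of the gas itself by $2\varepsilon_1$. We assume
that the small residual pressure of the gas gives it a sound speed
$c_g$ with $\Omega\ll c_g^2\ll1$, so that it remains stable at short
distances.

Let $S=\rho a^3/({\cal T}_Hk^3)$ be the entropy in a comoving volume
$k^{-3}$. At $kl=1$, Eqs.~(\ref{l}) and (\ref{flat}) give
$\varepsilon_1^{-1}=48(2\pi)^{3/2}{\cal P}_\zeta S$. Comparing with
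Eq.~(\ref{e1}), we have
\be
{e^{3{\cal N}}\over{\cal N}^2}=108\,e^2(2\pi)^{3/2}\,
\Omega\,{\cal P}_\zeta S.
\ee
For $k=0.05\,{\rm Mpc}^{-1}$ the observed amplitude is
${\cal P}_\zeta=2.1\times10^{-9}$ \cite{Planck}. The present entropy
density $2891\,{\rm cm}^{-3}$ gives $S=6.8\times10^{80}/\Delta$, where
$\Delta\geq1$ is the factor by which the entropy has grown since. Thus
\be
3{\cal N}-2\ln{\cal N}=175.6+\ln(\Omega/\Delta).\label{N}
\ee
A similar use of the entropy was made in Ref.~\cite{AM}. The parameters
enter only through the logarithm. For
$10^{-8}\leq\Omega/\Delta\leq10^{-3}$ we find
\be
55\lesssim{\cal N}\lesssim59,\qquad
0.962\lesssim n_s\lesssim0.965,\label{range}
\ee
in agreement with the Planck value $0.9649\pm0.0042$ \cite{Planck}.

Adding the ACT, SPT and DESI data raises the measured index to
$0.9728\pm0.0027$ \cite{SPT}. This is about three standard deviations
or more above Eq.~(\ref{range}), as it is above the prediction of
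Ref.~\cite{AM}, although the error widens considerably when the
neutrino sector is freed \cite{Cheslog}. It is therefore useful to keep
the next term of the density expansion, $\lambda\propto\rho^2(1+x)$,
where $x\propto\rho$ is due to the interaction of three strings. Then
$d\ln\sqrt\lambda/d\ln t=-(2+3x)/(1+x)$, and
${\cal N}=\int_t^\infty\kappa\,dt'=\kappa t\,(1+x/3)/(1+x)$. Since
$d\ln k/d\ln t\simeq\kappa t$, Eq.~(\ref{flat}) gives, at first order
in $1/{\cal N}$,
\be
n_s-1=-{(2+3x)(3+x)\over3(1+x)^2}\,{1\over{\cal N}}.\label{ns2}
\ee
For every $x\geq0$ this lies between $-2/{\cal N}$ and $-1/{\cal N}$.
Values of $x$ from $1$ to $2$ at crossing give $n_s$ from $0.971$ to
$0.974$.

The bispectrum contains no parameter at leading order in $1/{\cal N}$.
To second order Eq.~(\ref{nonlin}) is
\be
\dot\delta=D\left[\nabla^2\delta-{4\over3}\delta\nabla^2\delta
-{2\over3}(\nabla\delta)^2\right]+f.\label{second}
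\ee
For ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$, the two contractions of the
quadratic terms give the vertex
\be
{4\over3}(k_1^2+k_2^2+{\bf k}_1\cdot{\bf k}_2)={2\over3}K^2,
\ee
where $K^2=k_1^2+k_2^2+k_3^2$. The strength of the noise per unit
$\sigma$ is proportional to $\sqrt\sigma$. The linear solution then
shows that the correlator of $\delta_{\bf k}(\sigma)$ with
$\delta_{-\bf k}(0)$ is the final power times
$e^{k^2\sigma}Q(2k^2\sigma)$, where $Q(y)=\Gamma(3/2,y)/\Gamma(3/2)$.
The third leg is the propagator $e^{-k_3^2\sigma}$. Adding the
quadratic term of Eq.~(\ref{zeta}), and writing
$P_j=2\pi^2{\cal P}_\zeta/k_j^3$, we find
\ba
B_\zeta&=&(3-2K^2I_3)\,P_1P_2+{\rm 2\ cyclic},\label{bis}\\
I_3&=&\int_0^\infty\!d\sigma\,e^{(k_1^2+k_2^2-k_3^2)\sigma}
Q(2k_1^2\sigma)\,Q(2k_2^2\sigma).\nonumber
\ea
The integrand falls as $\sigma e^{-K^2\sigma}$, so there is no
singularity for flattened triangles. For equal sides $k$ we integrate
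by parts, write the remaining $Q$ as an integral over $\sigma'>\sigma$
and set $\sigma=v^2\sigma'$. This gives
\ba
1+k^2I_3&=&{256\over\pi}\int_0^1{v^2dv\over(2+v^2)^3}\nonumber\\
&=&{8\sqrt2\over\pi}\arctan{1\over\sqrt2}-{16\over9\pi}.
\ea
With $B_\zeta={6\over5}f_{NL}(P_1P_2+{\rm 2\ cyclic})$, we obtain
\be
f_{NL}^{\rm equil}={5\over2}-5k^2I_3\simeq-0.75,\label{fnl}
\ee
well within the bound $-26\pm47$ \cite{PlanckNG}.

For $k_1\rightarrow0$ and $k_2=k_3=k$ we have $K^2=2k^2$ and
$I_3=3/(4k^2)$, so the coefficient of $P_1P_2$ vanishes. This checks
Eq.~(\ref{bis}) against the symmetry (\ref{sym}). A long mode $\zeta_L$
multiplies $\bar\phi$ by $e^{-\zeta_L}$, and so it only replaces
${\cal P}_\zeta(k)$ by ${\cal P}_\zeta(ke^{2\zeta_L})$. Equating this
change of $\ln{\cal P}_\zeta$ to ${12\over5}f_{NL}\zeta_L$ gives the
first nonzero term,
\be
f_{NL}^{\rm sq}={5\over6}(n_s-1)\simeq-0.03.\label{sq}
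\ee
The model of Ref.~\cite{AM} has instead $-3/2$ \cite{MMAM}, so the two
can be distinguished although their indices are close.

All of the approximations can be satisfied together. As an example take
${\cal T}_H=10^{11}$ GeV, $H=10^7$ GeV when the pivot mode freezes,
$\Gamma_d=10^3$ GeV and $\Omega=10^{-4}$. The strings decay at
${\cal N}_f\simeq4\times10^{-3}$ into radiation of temperature about
$3\times10^{10}$ GeV, so that $\Delta\simeq5$, ${\cal N}\simeq57.6$ and
$n_s\simeq0.964$. The amplitude requires $\lambda^{-1/2}\simeq2m_p$ at
crossing, and Eq.~(\ref{e1}) gives $\phi_e\simeq9\times10^{14}$ GeV. We
choose $Z=1/(9\phi_e^4)$, for which $c_s$ falls from about $10^{25}$ at
crossing to $1$ at the end. Then $Z\kappa/\Upsilon\simeq5\times10^{-6}$
is constant and $ZH/\Upsilon\lesssim10^{-3}$ up to the decay, so the
friction is strong. The noise is classical and white, since
$\kappa/{\cal T}_H\simeq10^{-2}$ at crossing and
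$al\gtrsim10^3/{\cal T}_H$ always. Starting three efolds before a mode
freezes already gives $k^2\sigma_i>300$ in Eq.~(\ref{sol}).

The description by white noise ends at the wave number where the
relaxation rate or the frequency reaches ${\cal T}_H$. Summing the
equipartition spectrum up to this point gives a thermal variance of
$\delta\phi/\bar\phi$ of at most about
${\cal P}_\zeta\sqrt{{\cal T}_H/\kappa}+{\cal T}_H^2/\phi_e^2$. This is
below $10^{-7}$ in the example, so the expansion in $\delta$ is
justified. The mean of the quadratic terms in Eq.~(\ref{second})
depends on the cutoff. Like the static response of ${\cal O}$, it
belongs to the potential in Eq.~(\ref{action}) and is understood to be
subtracted.

Two further questions were raised in Ref.~\cite{Piao}. The first is the
running of the dilaton. In the Einstein frame a homogeneous running
dilaton makes the coefficients of Eq.~(\ref{lang}) vary on the Hubble
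time, which is the situation of Eq.~(\ref{flat}). It changes the tilt
of $\delta\phi/\bar\phi$ only at order $H/\kappa$, although
Eqs.~(\ref{zeta}) and (\ref{ns1}) would have to be recomputed. The
second is whether the gas can reach equilibrium \cite{DFM}. Here only
the local relation (\ref{noise}) is needed. A single highly excited
string, averaged over its states of given mass, already radiates as a
black body at ${\cal T}_H$ \cite{AR}. Distant regions therefore need no
contact in order to supply noise of the same temperature.

In conclusion, we have shown that a divergent correlation length can
turn the local noise of a string gas into a nearly scale invariant
curvature perturbation, in a decelerating universe dominated by that
gas. The history of the sound speed, the thermal state of the long
modes, the amplitude (\ref{pzeta}), the tilt (\ref{ns1}) and the
bispectrum (\ref{bis}) all follow from one Langevin equation and the
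decay of the strings. The limitations lie in the assumptions. We have
not derived the action (\ref{action}) from string theory, and as in
Refs.~\cite{Piao,AM} its sound speed exceeds the speed of gravity. The
microscopic scale of the gas breaks the symmetry (\ref{sym}), so the
absence of lower powers of $\phi$ is a tuning, and it must hold down to
$\phi^2\sim e^{-{\cal N}}\phi_e^2$. The flatness and initial
homogeneity of the gas are not explained. Whether a string
compactification contains such a tricritical direction remains open.

\begin{thebibliography}{99}

\bibitem{BV} R. Brandenberger and C. Vafa, Nucl. Phys. B {\bf 316}, 391
(1989).

\bibitem{NBV} A. Nayeri, R. H. Brandenberger and C. Vafa, Phys. Rev.
Lett. {\bf 97}, 021302 (2006).

\bibitem{KKLM} N. Kaloper, L. Kofman, A. Linde and V. Mukhanov, JCAP
{\bf 10}, 006 (2006), hep-th/0608200.

\bibitem{Piao} Y.-S. Piao, {\it Nearly divergence of correlation length
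and perturbation spectrum in string gas cosmology}, arXiv preprint
(February 2007).

\bibitem{APL} C. Armend\'ariz-Pic\'on and E. A. Lim, JCAP {\bf 12}, 002
(2003).

\bibitem{Mag} J. Magueijo, Phys. Rev. Lett. {\bf 100}, 231302 (2008);
Phys. Rev. D {\bf 79}, 043525 (2009).

\bibitem{AA} A. Agarwal and N. Afshordi, Phys. Rev. D {\bf 90}, 043528
(2014).

\bibitem{AM} N. Afshordi and J. Magueijo, Phys. Rev. D {\bf 94}, 101301
(2016), arXiv:1603.03312.

\bibitem{MMAM} M. Mylova, M. Moschou, N. Afshordi and J. Magueijo,
{\it Non-Gaussian signatures of a thermal Big Bang}, JCAP {\bf 07}, 005
(2022).

\bibitem{LK} W.-C. Lin and W. H. Kinney, arXiv:2007.09144.

\bibitem{Nayeri} A. Nayeri, arXiv:2603.19334.

\bibitem{GMS} A. Ghoshal, A. Mazumdar and B. Sikorski,
arXiv:2609.24998.

\bibitem{Rubakov} V. A. Rubakov, JCAP {\bf 09}, 030 (2009);
K. Hinterbichler and J. Khoury, JCAP {\bf 04}, 023 (2012).

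\bibitem{RW} E. K. Riedel and F. J. Wegner, Phys. Rev. Lett. {\bf 29},
349 (1972).

\bibitem{HH} P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys.
{\bf 49}, 435 (1977).

\bibitem{BF} A. Berera and L.-Z. Fang, Phys. Rev. Lett. {\bf 74}, 1912
(1995).

\bibitem{GM} C. Graham and I. G. Moss, JCAP {\bf 07}, 013 (2009),
arXiv:0905.3500.

\bibitem{DGZ} G. Dvali, A. Gruzinov and M. Zaldarriaga, Phys. Rev. D
{\bf 69}, 023505 (2004); L. Kofman, astro-ph/0303614.

\bibitem{Josephson} B. D. Josephson, Phys. Lett. {\bf 21}, 608 (1966).

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of
Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).

\bibitem{LMS} D. H. Lyth, K. A. Malik and M. Sasaki, JCAP {\bf 05}, 004
(2005).

\bibitem{Planck} N. Aghanim {\it et al.} (Planck Collaboration),
Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{SPT} E. Camphuis {\it et al.} (SPT-3G Collaboration),
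arXiv:2506.20707.

\bibitem{Cheslog} Z. Cheslog {\it et al.}, arXiv:2609.35964.

\bibitem{PlanckNG} Y. Akrami {\it et al.} (Planck Collaboration),
Astron. Astrophys. {\bf 641}, A9 (2020).

\bibitem{DFM} R. Danos, A. R. Frey and A. Mazumdar, Phys. Rev. D
{\bf 70}, 106010 (2004).

\bibitem{AR} D. Amati and J. G. Russo, Phys. Lett. B {\bf 454}, 207
(1999).

\end{thebibliography}

\end{document}
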